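# Beyond Centipedes: Ordering Events without Common Bounds or a Global Clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Centipede Theorem of Ben-Zvi and Moses identifies the communication needed to order a sequence of responses to a spontaneous event. It assumes a global clock, reliable processes, and independent delays with commonly known bounds. We replace these assumptions by a single closure condition, and prove that a pattern called a *fern* is then necessary and sufficient. This covers privately known bounds, correlated delays, crash-prone relays, and drifting clocks on which the bounds are measured. Ferns reduce to centipedes in the original model, but can be exponentially wide in general. We also show that the closure condition cannot be dropped. Nested knowledge becomes coNP-hard under any non-Horn constraint on deliveries, under a single failure, and under a clock skew of one tick with real-time bounds.

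## 1 Introduction

### 1.1 Causal Analysis under Time Bounds

Lamport's happened-before relation [13] describes how information moves in an asynchronous system. Chandy and Misra [5] showed that nested knowledge of a new event requires, in such a system, a message chain that visits the knowers in order.

Time bounds relax this requirement, because a process can sometimes deduce that a message has arrived. Ben-Zvi's thesis [1] and its journal version with Moses [2] determine what replaces the chain. Their Centipede Theorem says that ordered responses require a *centipede*: one chain starting at the triggering event, with a "leg" of guaranteed deliveries leading to each responder. The thesis closes by asking what happens with partial knowledge of the bounds, with clock drift, and with failures. The following example shows that a new structure is needed.

**Example 1.** At time 0 Dana receives a repair order. Alice must cut the power before Bob starts work. Dana reaches Alice through Ravi, over two lines that each have an advertised bound of 10. The sender on each line is privately told at time 0 whether it is *fast*, in which case its bound is 1. Dana and Ravi can also write to Bob.

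Suppose both lines are fast. At time 1 Bob hears from Dana about the order and her line, and from Ravi about his line. Bob may then start at time 2. Had Ravi's messages to Bob been delayed, he could not.

With respect to the advertised bounds, Bob acts without a centipede. With respect to the actual bounds, a centipede exists even when Ravi's messages are delayed. Indeed, the decisive message leaves Ravi before he hears of the order, while every node of a centipede lies in the causal future of the trigger. □

We call a context *closed* if, roughly, the environment can combine any two of its behaviors by giving each message the longer of its two delays. Our results are as follows.

- In every closed context, ferns are necessary and sufficient for nested knowledge and for ordered response. They yield a protocol that is optimal in every run (Theorems 1–3).
- The Centipede Theorem is the special case of fixed bounds. With privately known bounds, $k$ levels of knowledge can depend on $2^{k-1}$ concurrent messages (Lemmas 6 and 7).
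- Among Boolean constraints on deliveries, closure marks exactly the boundary between polynomial time and coNP-hardness. Hardness also arises from one failure, or from one tick of skew (Theorems 4–6).

### 1.2 Road Map

Sections 2 and 3 describe the model and define closed contexts. Section 4 defines ferns and states the main theorem, which is proved in Sections 5 and 6. Section 7 compares ferns with centipedes. Section 8 treats contexts that are not closed.

### 1.3 Related Work

Later work extended centipedes to richer tasks: timed responses [3], ordered groups of simultaneous responses [4], and general constraints on time differences [8]. The patterns in these works rest on fixed, commonly known bounds. Here we keep the task and vary the model.

Two lines of work do vary the model. Dan, Manohar and Moses [6] use zigzag patterns to characterize the relative timing of two actions without clocks. Nataf, Goren and Moses [17], following [9], characterize ordered response in the failure-free run of a round-based system with at most $f$ crashes. Our characterization concerns other contexts, and holds for any number of responses in all runs. It does not subsume theirs. Section 8 gives obstacles to so general a result when real-time bounds are combined with imperfect clocks, or when the number of failures is bounded. An earlier hardness result, for common knowledge under general omissions, is due to Moses and Tuttle [16].

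Several of our tools are borrowed. The reduction of ordering to nested knowledge is from [1, 2] (see also [14]), as is the idea of slowing down whatever an observer has not seen. Weighted graphs of timing constraints come from [15, 18]. The connection between Horn clauses, closure properties and tractability is classical in constraint satisfaction [10, 19]. Adding up error probabilities along indistinguishable runs follows Varghese and Lynch [20] (see also [12]).

## 2 The Model

### 2.1 Scenarios and Contexts

Finitely many processes are connected by directed channels. A *node* $(i,c)$ is the step of process $i$ at which its local clock reads $c\in\mathbb N$. The choices of the environment are described by *facts*, each of which has a node as its *site*.

- The *input* $x@v$ says that the external input $x$, from a finite alphabet, arrives at $v$. Its site is $v$.
- For a channel $(i,j)$ and nodes $u=(i,c)$ and $v=(j,d)$, the *link* $u\to v$ says that the message sent to $j$ at $u$, if there is one, is received at $v$ or earlier. Its site is $v$.

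A *scenario* $(X,\tau)$ consists of the set $X$ of true facts and a real time $\tau(v)$ for each node, such that:

- **(S1)** $\tau(i,c)$ increases strictly with $c$ and tends to infinity.
- **(S2)** If $u\to(j,d)$ is in $X$, then so is $u\to(j,d+1)$, and $\tau(u)<\tau(j,d)$.

Thus only finitely many facts of $X$ have sites no later than a given real time. A *context* $\gamma$ is a set of scenarios. It has a *global clock* if always $\tau(i,c)=c$, up to a common shift that we ignore.

A local state consists of the clock reading and the history of inputs and messages received. A protocol maps local states to messages and actions, so a protocol and a scenario determine a run. In the *full-information protocol* $\mathsf{fip}$, every process sends its state on all outgoing channels at every step.

For a set $X$ of facts, write $u\leadsto_X v$ if some path leads from $u$ to $v$ along links of $X$ and local edges from $(i,c)$ to $(i,c+1)$. Let $\mathsf{past}_X(v)=\{u: u\leadsto_X v\}$. Let $\mathsf{view}_X(v)$ be the set of facts of $X$ with sites in $\mathsf{past}_X(v)$.

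**Lemma 1.** Let $(X,\tau)$ and $(Y,\sigma)$ be scenarios.

(a) If $X$ and $Y$ agree on all facts with sites in $\mathsf{past}_X(v)$, they have the same view at $v$. In particular, this holds if $\mathsf{view}_X(v)\subseteq Y\subseteq X$.

(b) Equal views at $v$ give equal local states at $v$ under every protocol. Under $\mathsf{fip}$ the converse holds too.

*Proof.* (a) Follow a path of $X$ or of $Y$ backwards from $v$. Each link that enters $\mathsf{past}_X(v)$ belongs to both sets, and so starts in $\mathsf{past}_X(v)$. The pasts therefore coincide, and so do the views.

(b) The view contains every link on a path to $v$, so it determines the past. The state at a node of the past is determined by the previous local state, the inputs and deliveries there, and the states of the senders. Induction in the order of $\tau$ gives the first claim. Under $\mathsf{fip}$, the state at $v$ records the facts sited at that process so far, and the states of all nodes linked to $v$. By induction it determines the view. ∎

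### 2.2 Knowledge and Ordered Response

Fix processes $i_0,\dots,i_k$, not necessarily distinct. The *trigger* $e$ is an input that only $i_0$ can receive, at most once.

We use the standard definition of knowledge [7]. A *point* is a triple $(X,\tau,t)$ with $(X,\tau)\in\gamma$ and $t$ real. The *current node* of $i$ at this point is its last node with time at most $t$. The formula $\mathsf{occ}(e)$ holds if $e@v\in X$ for some $v$ with $\tau(v)\le t$. Given a protocol, $K_i\varphi$ holds if $i$ has a current node and $\varphi$ holds at all points where $i$ has the same current state. Put
$$\Phi_0=\mathsf{occ}(e),\qquad \Phi_h=K_{i_h}\Phi_{h-1}.$$

In the *Ordered Response* problem [1], process $i_h$ has a response $\alpha_h$ to perform, for $1\le h\le k$. Let $\alpha_0$ stand for the trigger. A protocol is *safe* if, whenever $\alpha_h$ occurs, $\alpha_{h-1}$ occurs no later in real time. It *solves* the problem if, in addition, all responses occur in every run in which $e$ does.

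**Lemma 2** (cf. [1]). Under a safe protocol, $\Phi_h$ holds at every point by which $\alpha_h$ has occurred.

*Proof.* The case $h=0$ is the definition. For $h>0$, the state of $i_h$ determines whether $\alpha_h$ has occurred. By safety, $\alpha_{h-1}$ has then occurred at every point where $i_h$ has this state. By induction $\Phi_{h-1}$ holds at all those points. ∎

## 3 Guarantees and Closed Contexts

**Definition 1 (Closed context).** A context $\gamma$ is *closed* if $(X,\tau),(Y,\sigma)\in\gamma$ implies $(X\cap Y,\tau)\in\gamma$.

**Definition 2 (Guarantee).** A set $F$ of facts *guarantees* a fact $a$, written $F\vdash a$, if $a\in X$ for every $(X,\tau)\in\gamma$ with $F\subseteq X$. We write $F\vdash u\preceq v$ if $\tau(u)\le\tau(v)$ in every such scenario.

Like the bound guarantees of [1], these relations depend on neither the run nor the protocol. They take a concrete form when the context is given by *rules*. A rule says that if all facts in a finite set $W$ hold, then a conclusion of one of three kinds holds:

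- a fact $a$ is true (a *fact rule*);
- $\tau(u)-\tau(v)\le q$ (a *timing rule*);
- false (a *prohibition*).

**Lemma 3.** The context of all scenarios that obey a given set of rules is closed. Suppose that $F\subseteq X$ for one of its scenarios $(X,\tau)$. Let $Z$ be the set of facts derivable from $F$ by the fact rules and the first clause of (S2).

(a) $F\vdash a$ iff $a\in Z$.

(b) Draw an edge of weight $q$ from $v$ to $u$ for each timing rule $\tau(u)-\tau(v)\le q$ whose premise lies in $Z$. Draw an edge of weight 0 from $v$ to $u$ whenever $u\to v$ is in $Z$ or $v$ is the local successor of $u$. Then $F\vdash u\preceq v$ iff the infimum of the weights of paths from $v$ to $u$ is at most 0.

*Proof.* An intersection of sets closed under the fact rules and (S2) is again closed under them. Removing facts activates no new timing rule or prohibition. This proves that the context is closed. It also shows that $(Z,\tau)$ is in the context, which gives (a).

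For (b), one direction follows by adding inequalities along paths. For the other, let $d(w)$ be the infimum of path weights from $v$ to $w$, possibly $+\infty$, and suppose $d(u)>0$. Shift $\tau$ so that $\tau(v)=0$. Then $d\ge\tau$.

For large $M$, the function $\rho=\min(d,\tau+M)$ satisfies all edge inequalities, with $\rho\ge\tau$ and $\rho(u)>0=\rho(v)$. For small $\eta>0$, the function $\sigma=(1-\eta)\rho+\eta\tau$ has these properties too, and also satisfies the strict inequalities in (S1) and (S2). So $(Z,\sigma)$ is in the context, and $\sigma(u)>\sigma(v)$. ∎

All of the following assumptions are given by rules. They therefore define closed contexts, and may be combined.

1. **Fixed bounds.** The context $\gamma^{\max}$ of [1] has a global clock and the unconditional rules $(i,c)\to(j,c+b_{ij})$, where $b_{ij}$ is the bound on channel $(i,j)$. Lower bounds can be added as prohibitions.
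2. **Privately known bounds.** An input, at any node, implies $(i,c)\to(j,c+b)$ for a specified channel and range of $c$.
3. **Correlated delays.** On a FIFO channel, $(i,c+1)\to v$ implies $(i,c)\to v$. On a shared medium, $u\to(j,d)$ implies $u\to(j',d+\Delta)$.
4. **Crash-prone relays.** Any number of designated non-responders may crash. Let the input $\mathsf{up}@(i,c)$ say that $i$ is alive at step $c$. Each link leaving $(i,c)$ implies $\mathsf{up}@(i,c)$. The fact $\mathsf{up}@(i,c+1)$ implies $\mathsf{up}@(i,c)$ and the links $(i,c)\to(j,c+b_{ij})$.
5. **Drifting clocks.** Timing rules bound the length of each tick from both sides, and bound the skew between clocks. A link $u\to v$ implies a lower bound on $\tau(v)-\tau(u)$. Upper bounds on delay are the rules $(i,c)\to(j,c+b_{ij})$, now read on the two local clocks.

Some liveness assumptions are closed as well. Examples are eventual delivery, and bounds that hold only from some unknown time on.

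## 4 Ferns

In Example 1, Bob collects evidence from two places, and that evidence guarantees that Alice has collected hers. With more responders, the same thing happens at every level.

**Definition 3 (Frond).** A *frond* is a pair $(F,v)$, where $F$ is a finite set of facts and the site $u$ of each fact in $F$ satisfies $u\leadsto_F v$. It *supports* a frond $(F',v')$ if $F$ guarantees every fact of $F'$ and $F\vdash v'\preceq v$.

Support is reflexive and transitive. The pair $(\mathsf{view}_X(v),v)$ is a frond. Any frond $(F,v)$ with $F\subseteq X$ satisfies $F\subseteq\mathsf{view}_X(v)$.

**Definition 4 (Fern).** A *fern of depth $h$* is a sequence of fronds $(F_0,v_0),\dots,(F_h,v_h)$ such that each $v_g$ is a node of $i_g$, $F_0=\{e@v_0\}$, and each frond supports the preceding one. The fern *ends at* $v_h$, and *lies in* $X$ if $F_h\subseteq X$. In a scenario $(X,\tau)$, it *ends by* time $t$ if $\tau(v_h)\le t$.

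**Theorem 1 (Fern Theorem).** Let $\gamma$ be a closed context.

(a) If a safe protocol performs $\alpha_h$ by time $t$ in the scenario $(X,\tau)$, then a fern of depth $h$ lies in $X$ and ends by $t$.

(b) Let $P^*$ communicate as $\mathsf{fip}$ does, and perform $\alpha_h$ at the first node at which a fern of depth $h$ lying in $X$ ends. Then $P^*$ is a safe protocol. In every scenario it performs each response no later than any safe protocol does. In particular, it solves Ordered Response if any protocol does.

(c) Consider a randomized protocol whose coins are independent of the scenario. Suppose that in every scenario it violates safety with probability at most $\varepsilon$. If no fern of depth $h$ lies in $X$ and ends by $t$, then $\alpha_h$ occurs by $t$ with probability at most $h\varepsilon$.

The proof is completed in Section 6.

## 5 Nested Knowledge Requires Ferns

The proof in [1] delays every unseen message up to its bound. That may now be illegal, since what an observer has seen can constrain what it has not. We remove instead the facts that its view does not guarantee, and choose the clocks separately.

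**Lemma 4.** Let $\gamma$ be closed, $(X,\tau)\in\gamma$, $h\ge1$, and let $v$ be a node of $i_h$. Suppose that no fern of depth $h$ lying in $X$ ends at $v$. Then some $(Y,\sigma)\in\gamma$ has the same view at $v$, while no fern of depth $h-1$ lying in $Y$ ends by time $\sigma(v)$.

*Proof.* Let $F=\mathsf{view}_X(v)$, and let $Z$ be the set of facts that $F$ guarantees. We first find $(X',\sigma)\in\gamma$ with $F\subseteq X'$ such that

$(*)$ every fern of depth $h-1$ lying in $Z$ ends at a node $u$ with $\sigma(u)>\sigma(v)$.

If no such fern lies in $Z$, take $(X',\sigma)=(X,\tau)$. Otherwise, let $u^*$ be the first node of $i_{h-1}$ at which one ends. If $F\vdash u^*\preceq v$, then appending $(F,v)$ to that fern gives a fern of depth $h$ in $X$, contrary to assumption. So some scenario $(X',\sigma)$ with $F\subseteq X'$ has $\sigma(u^*)>\sigma(v)$. By the choice of $u^*$, it satisfies $(*)$.

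Only finitely many facts of $X'\setminus Z$ have sites with $\sigma$-time at most $\sigma(v)$. For each of them, choose a scenario that contains $F$ and omits that fact. Let $Y$ be the intersection of $X'$, $X$, and the fact sets of these scenarios. Repeated use of closure gives $(Y,\sigma)\in\gamma$. Since $F\subseteq Y\subseteq X$, Lemma 1(a) shows that the view at $v$ is unchanged.

Suppose that a fern of depth $h-1$ lies in $Y$ and ends by $\sigma(v)$. The sites of its last frond reach its last node along links of $Y$, so their $\sigma$-times are at most $\sigma(v)$. Every fact of $Y$ with such a site belongs to $Z$. The fern therefore lies in $Z$, contradicting $(*)$. ∎

**Theorem 2 (Knowledge Gain).** Let $\gamma$ be closed and the protocol arbitrary. If $\Phi_h$ holds at $(X,\tau,t)$, then a fern of depth $h$ lies in $X$ and ends by $t$.

*Proof.* We use induction on $h$, the case $h=0$ being immediate. Let $h\ge 1$, suppose $\Phi_h$ holds, and let $v$ be the current node of $i_h$. If there is no such fern, take $(Y,\sigma)$ from Lemma 4. By Lemma 1(b), $i_h$ has the same state at $(Y,\sigma,\sigma(v))$ as at $(X,\tau,t)$. By induction, $\Phi_{h-1}$ fails at $(Y,\sigma,\sigma(v))$. This contradicts $\Phi_h$. ∎

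## 6 Sufficiency of Ferns for Knowledge Gain

**Theorem 3.** Under $\mathsf{fip}$, in any context, if a fern of depth $h$ lies in $X$ and ends by $t$, then $\Phi_h$ holds at $(X,\tau,t)$.

*Proof.* The case $h=0$ is immediate. For $h\ge1$, let $v$ be the current node of $i_h$. Then $v_h$ is $v$ or precedes it, so $F_h\subseteq\mathsf{view}_X(v)$.

Consider a point $(Y,\sigma,s)$ at which $i_h$ has the same state. Its current node there is $v$, and its view is the same by Lemma 1(b). Hence $F_h\subseteq Y$ and $\sigma(v_h)\le s$. Support now gives $F_{h-1}\subseteq Y$ and $\sigma(v_{h-1})\le s$. By induction, $\Phi_{h-1}$ holds at $(Y,\sigma,s)$. ∎

**Proof of Theorem 1.** Part (a) follows from Lemma 2 and Theorem 2.

For (b), whether a fern lying in $X$ ends at $v$ depends only on the view at $v$. So $P^*$ is a protocol, by Lemma 1(b). Deleting the last frond of a fern in $X$ leaves a fern in $X$ that ends no later, so $P^*$ is safe. Optimality follows from (a).

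For (c), use induction on $h$. The probability is 0 if $h=0$, or if $i_h$ has no current node. Otherwise, apply Lemma 4 to the current node $v$. For each outcome of the coins, $i_h$ has the same state at $v$ in $(X,\tau)$ and in $(Y,\sigma)$. The probability that it has responded by $v$ is therefore the same in both. In $(Y,\sigma)$, such a response means that safety is violated or that $\alpha_{h-1}$ occurs by $\sigma(v)$. The probability is thus at most $\varepsilon+(h-1)\varepsilon$. ∎

The pigeonhole argument by which [1] passes from nested to common knowledge also carries over. Recall that $C_G\varphi$ holds when all nestings of the operators $K_g$, $g\in G$, applied to $\varphi$ hold.

**Corollary 1 (Common Knowledge Gain).** Let $\gamma$ be closed and $G\neq\emptyset$. If $C_G\,\mathsf{occ}(e)$ holds at $(X,\tau,t)$, then there are fronds $(F_g,v_g)$, one at a node of each $g\in G$, such that:

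- $F_g\subseteq X$ and $\tau(v_g)\le t$;
- they support one another, and all support some $(\{e@v_0\},v_0)$.

Under $\mathsf{fip}$ the converse holds.

*Proof.* Apply Theorem 2 to a sequence that cycles through $G$ many times. All fronds of the resulting fern are contained in $X$ and have their nodes by time $t$. There are finitely many such fronds, so for a long enough sequence one of them recurs. By transitivity, the fronds between its two occurrences support one another, and they include a frond for every $g\in G$. Conversely, such a family yields a fern for every sequence over $G$, and Theorem 3 applies. ∎

Ferns can be found without any search.

**Lemma 5.** For contexts obtained by adding a finite list of fact rules and prohibitions to $\gamma^{\max}$, the existence of a fern of depth $k$ that lies in $X$ and ends by $t$ is decidable in polynomial time, with $t$ written in unary.

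*Proof.* Put $X_k=X$. For $h=k,\dots,1$, let $V_h=\mathsf{view}_{X_h}(i_h,t)$, and let $X_{h-1}$ be the set of facts guaranteed by $V_h$.

If $X_0$ contains $e@v_0$ for some $v_0$ no later than $t$, then this fact and the sets $V_h$ form a fern. Conversely, take any fern that lies in $X$ and ends by $t$. If $F_h\subseteq X_h$, then $F_h\subseteq V_h$, and so $F_{h-1}\subseteq X_{h-1}$. Thus $F_0\subseteq X_0$.

By Lemma 3, each stage consists of a graph search and forward chaining. Only the facts with sites up to time $t$, and those named in the list, need to be tracked. ∎

## 7 Varying the Knowledge of the Bounds

We first recover the Centipede Theorem. In $\gamma^{\max}$, write $u\dashrightarrow v$ if a path of local edges and links guaranteed by $\emptyset$ leads from $u$ to $v$. This is the bound guarantee relation of [1]. Represent a run by the scenario in which unsent messages have maximal delay. Then $\leadsto_X$ is the syncausality relation of [1].

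A *centipede* ending at time $t$ is a sequence $\theta_0\leadsto_X\cdots\leadsto_X\theta_k$ in which $e$ occurs at $\theta_0$, $\theta_k=(i_k,t)$, and $\theta_h\dashrightarrow(i_h,t)$ for $0<h<k$.

**Lemma 6.** In $\gamma^{\max}$, a fern of depth $k$ lies in $X$ and ends by $t$ iff there is a centipede ending at $t$.

*Proof.* Given a centipede, fix paths between its consecutive nodes. For $h\ge1$, let $F_h$ consist of $e@\theta_0$, the links of these paths up to $\theta_h$, and the links of a guaranteed path from $\theta_h$ to $v_h=(i_h,t)$. These sets form a fern.

For the converse, call a fact *spontaneous* if $\emptyset$ does not guarantee it. The *origin* of an input is its site. The origin of a link $u\to(j,d)$ of $X$ is the first node of $j$ to which $u$ is linked in $X$. By Lemma 3, a subset of $X$ that guarantees a spontaneous fact contains a spontaneous fact with the same origin.

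Let $a_0=e@v_0$. Given a spontaneous $a_{h-1}\in F_{h-1}$, choose a spontaneous $a'\in F_h$ with the same origin, and a path in $F_h$ from the site of $a'$ to $v_h$. Let $a_h$ be the last spontaneous link on this path, or $a'$ if there is none. Writing $\theta_h$ for the origin of $a_h$, we have
$$\theta_{h-1}\leadsto_X\theta_h\dashrightarrow v_h\dashrightarrow(i_h,t).$$
Replacing $\theta_k$ by $(i_k,t)$ gives a centipede. ∎

With fixed bounds, then, the spontaneous links of a fern can always be placed on one path. With privately known bounds they cannot. Consider contexts with a global clock in which every channel has bound 3, and an input $\mathsf{fast}@(i,0)$ implies that all messages of $i$ take one step.

**Lemma 7.** For every $k\ge1$ there is such a context with the following property. In some scenario $\Phi_k$ holds at time 2 under $\mathsf{fip}$, and the last frond of every fern witnessing this contains $2^{k-1}$ node-disjoint links from time 0 to time 1.

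*Proof.* Let $i_0,\dots,i_k$ be distinct, and put $S_1=\{i_0\}$. For $h=1,\dots,k$ and each $x\in S_h$, add a new process $x^h$, with channels from $x$ to $x^h$ and from $x^h$ to $i_h$. Let $S_{h+1}=S_h\cup\{x^h:x\in S_h\}$, so that $|S_h|=2^{h-1}$.

Let $e$ occur at time 0, and let all processes be fast. Take $F_h$ to consist of the inputs at $(x,0)$ and the links $(x,0)\to(x^h,1)\to(i_h,2)$, for all $x\in S_h$. These sets form a fern, so $\Phi_k$ holds at time 2.

Now take any witnessing fern. We claim that $F_h$ contains an input at $(x,0)$ for every $x\in S_h$. By Lemma 3, a set guarantees an input only by containing it, so the claim holds for $h=1$.

If the claim holds for $h$, then $F_h$ contains the links $(x,0)\to(x^h,1)\to(i_h,2)$, since no other path from $(x,0)$ reaches $i_h$ by time 2. If $h<k$, then $F_{h+1}$ contains the inputs of $F_h$ and guarantees the second of these links. It has no fact sited at $i_h$, which has no outgoing channel. By Lemma 3 it must contain $\mathsf{fast}@(x^h,0)$. This proves the claim for $h+1$. The links $(x,0)\to(x^k,1)$, for $x\in S_k$, are as required. ∎

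## 8 Contexts That Are Not Closed

Let NK be the following problem. We are given a finite description of a context, processes $i_0,\dots,i_k$, a time $t$ in unary, and a scenario up to time $t$. We must decide whether $\Phi_k$ holds there under $\mathsf{fip}$.

A necessary and sufficient pattern that has polynomial size and can be checked in polynomial time, as the centipede can, places NK in NP. So wherever NK is coNP-hard, **no such pattern exists unless NP = coNP**.

### 8.1 Constraints on Deliveries

Fix a relation $R\subseteq\{0,1\}^q$. An *$R$-context* is obtained from $\gamma^{\max}$ by imposing finitely many constraints. Each requires the truth values of $q$ specified facts to form a vector in $R$. An example is "at least one of these two messages arrives in one step".

**Theorem 4 (Dichotomy).** If $R$ is closed under coordinatewise minimum, then every $R$-context is closed, and NK for $R$-contexts is in P. Otherwise NK for $R$-contexts is coNP-hard, even when $k=2$, $t=6$, and no channel occurs in two constraints.

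*Proof.* Suppose $R$ is closed under minimum. For each set $W$ of coordinates, consider the vectors of $R$ that equal 1 on $W$. If there are none, prohibit $W$. Otherwise, let $W$ imply every coordinate at which their minimum equals 1. Every vector of $R$ obeys these rules. A vector that obeys them equals the minimum associated with its own set of ones, and so lies in $R$. The first claim now follows from Lemmas 3 and 5 and Theorems 2 and 3.

For the second claim we use a reduction of the forbidden-pairs type [11]. Choose $x,y\in R$ with $\min(x,y)\notin R$. Let $J^+=\{j:x_j>y_j\}$ and $J^-=\{j:x_j<y_j\}$.

Let $\psi$ be a 3-CNF formula. For each clause $C$ create processes $p_{C,1}$ and $p_{C,2}$, and put $p_{C,0}=i_0$ and $p_{C,3}=i_1$. For each pair consisting of a positive and a negative occurrence of one variable, impose a constraint. Its $j$th fact is a link involving a new process $w$, as follows.

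- If $j\in J^+$, use the positive occurrence, and if $j\in J^-$, the negative one. Say it is the $a$th literal of $C$. Add a channel of bound 2 from $p_{C,a-1}$ to $w$, and one of bound 1 from $w$ to $p_{C,a}$. The fact is $(p_{C,a-1},2a-2)\to(w,2a-1)$, and we say that it *belongs* to that occurrence.
- For any other $j$, add a channel of bound 2 from $w$ to $i_2$. The fact is $(w,0)\to(i_2,1)$.

Add also a channel of bound 1 from $i_0$ to $i_2$. In the scenario $X$, the trigger occurs at time 0, every constraint has value $x$, and all other messages take their bounds.

Consider the scenarios that have the same view as $X$ at $(i_2,6)$. In all of them $e$ occurs at time 0, and each constraint agrees with $x$ outside $J^+\cup J^-$. They include every scenario obtained from $X$ by switching some constraints to $y$.

In such a scenario, $\Phi_1$ holds at time 6 iff $(i_0,0)\leadsto(i_1,6)$. Every route from $i_0$ to $i_1$ has six channels. Hence $\Phi_1$ fails iff every clause has a *blocked* occurrence, meaning one all of whose links are false.

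Suppose $\psi$ has a satisfying assignment. Give the constraints of true variables the value $y$, and the others the value $x$. Every occurrence of a true literal is then blocked, so $\Phi_1$ fails.

Conversely, suppose every clause has a blocked occurrence. Two opposite occurrences cannot both be blocked, since their constraint would have the value $\min(x,y)$. So the blocked literals can all be made true, and they satisfy $\psi$.

Thus $\Phi_2$ holds in $X$ at time 6 iff $\psi$ is unsatisfiable. ∎

### 8.2 A Single Failure

Allowing any number of relays to crash preserves closure. Bounding their number does not. Below, a process that crashes at time $c$ loses an arbitrary subset of its messages of time $c$, and all later ones.

**Theorem 5.** NK is coNP-hard, even with $t=3$, for $\gamma^{\max}$ modified to allow at most one lost message. The same holds if instead at most one non-responder may crash.

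*Proof.* Let $\psi$ be a CNF formula on $x_1,\dots,x_n$ in which no clause contains opposite literals. The processes are a source $s=i_0$, $2n+1$ *witnesses* for each clause, a relay $r_\ell$ for each literal $\ell$, and *observers* $p,o_1,\dots,o_n$.

The source has a channel of bound 4 to every witness. The remaining channels have bound 1:

- each witness sends to $p$, to the relays of the literals in its clause, and to every $o_m$ such that $x_m$ does not occur in its clause;
- the relays of $x_m$ and $\neg x_m$ send to $o_m$.

For a set $I$ of witnesses, let $X(I)$ be the following failure-free scenario. The trigger occurs at time 0, the messages from $(s,0)$ to members of $I$ take one step, and all other messages take their bounds. Let $I_0$ be the set of all witnesses. We show that
$$K_pK_{o_1}K_pK_{o_2}\cdots K_pK_{o_n}\mathsf{occ}(e)$$
holds in $X(I_0)$ at time 3 iff $\psi$ is unsatisfiable. Write $\sim_j$ for equality of views at $(j,3)$.

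*Suppose $\psi$ is satisfiable.* Let $\ell_m$ be the true literal on $x_m$ in a satisfying assignment. Obtain $I_m$ from $I_{m-1}$ by removing the witnesses of clauses that contain $\ell_m$, so that $I_n=\emptyset$. Let $X(I,\ell)$ be $X(I)$ with the message from $(r_\ell,2)$ lost, or with $r_\ell$ crashing at that step.

Process $p$ does not see which relay fails, if any. In $X(I,\ell_m)$, the past of $(o_m,3)$ contains no node later than time 0 of a witness whose clause contains $\ell_m$. By Lemma 1,
$$X(I_0)\sim_p X(I_0,\ell_1)\sim_{o_1}X(I_1,\ell_1)\sim_p X(I_1,\ell_2)\sim_{o_2}\cdots\sim_{o_n}X(\emptyset,\ell_n).$$
In the last scenario no node of $s$ is in the past of $(o_n,3)$. So $e$ can be deleted without changing that view, and the formula fails.

*Suppose $\psi$ is unsatisfiable.* Take any chain $X(I_0)=X_0\sim_pX_1\sim_{o_1}\cdots\sim_{o_n}X_{2n}$. Call a witness $w$ *informed* in $X_g$ if $X_g$ contains both $e@(s,0)$ and $(s,0)\to(w,1)$. An informed witness stays informed in $X_{g+1}$ provided that, in $X_g$, the node $(w,1)$ reaches the observer of that step by time 3.

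Without a failure, every $(w,1)$ does reach that observer. The one failure in $X_g$ can cut off a single witness. Alternatively, if the observer is $o_m$, it can cut off the witnesses of the clauses containing one literal on $x_m$.

Each $o_m$ appears once in the chain, so the literals used in this way are consistent. Since $\psi$ is unsatisfiable, some clause contains none of them. At most $2n$ of its witnesses are cut off individually, so one is still informed in $X_{2n}$. Hence $e$ occurs in $X_{2n}$, and the formula holds. ∎

### 8.3 One Tick of Skew

Drift preserves closure when delay bounds are read on the local clocks. We now read them in real time. In the context $\gamma^{\mathrm{skew}}$, the environment chooses an *offset* $\delta_i\in\{0,1\}$ for each process, and $\tau(i,c)=c+\delta_i$. A message on channel $(i,j)$ has an arbitrary integer real-time delay between 1 and $b_{ij}$.

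The *lag* of a message is the receiver's clock at receipt minus the sender's clock at sending. Views record lags, and
$$\text{lag}=\text{delay}+\delta_i-\delta_j. \tag{1}$$

**Theorem 6.** NK is coNP-hard for $\gamma^{\mathrm{skew}}$, even with $k=3$, $t=7$, and all bounds at most 6.

*Proof.* We use an auxiliary problem. An instance is a set of Boolean variables, including $z_0$ and $z_1$, and a list of 4-tuples of variables. A *solution* sets $z_0=0$ and $z_1=1$, and gives no tuple the value $(0,1,0,1)$.

This problem is NP-hard. Given a 3-CNF formula, introduce a variable for each literal. The tuples $(x,z_1,\bar x,z_1)$ and $(z_0,x,z_0,\bar x)$ force $x\ne\bar x$. The tuple $(\ell_1,\bar\ell_2,\ell_3,z_1)$ then expresses the clause $\ell_1\vee\ell_2\vee\ell_3$.

*The network.* There is a process for each variable. Each tuple has four new processes $w_1,\dots,w_4$, called *copies* of its four variables. There is one more copy $d$ of $z_0$. Finally there are responders $A=i_1$, $B=i_2$ and $C=i_3$, and we take $i_0=z_1$.

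| Channel | Bound |
|---|---|
| each copy to its variable; $d$ to $B$ | 1 |
| $w_1$ to $w_2$, $w_2$ to $w_3$, $w_3$ to $w_4$, $w_4$ to $B$ | 2 |
| each variable to $B$; each $w_2$ to $C$ | 5 |
| $z_1$ to $A$; each process other than $A$, $C$ and the $w_2$'s to $C$ | 6 |

In the scenario $X$, the trigger occurs at $(z_1,0)$, $\delta_C=0$, all other offsets are 1, and all delays are maximal. We show that $K_CK_BK_A\mathsf{occ}(e)$ holds at real time 7 iff the instance has no solution.

Apart from nodes of $C$, the past of $(C,7)$ consists of the nodes $(y,0)$ with $y\ne A,C$, and the nodes $(w_2,1)$. The first message on each channel into $C$ has a lag exceeding its bound. By (1), every scenario $X'$ with the same view at $(C,7)$ has the same offsets as $X$, except possibly at $A$. So while $C$'s clock reads 7 in $X'$, that of $B$ reads 6. Moreover, $X'$ contains $e@(z_1,0)$ and none of the links $(w_1,0)\to(w_2,1)$.

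*Suppose there is no solution.* Take any such $X'$. Take any $X''$ with the same view as $X'$ at $(B,6)$, and let $\delta$ be its offsets.

The bounds place $(y,1)$, for each variable $y$, and each $(w_4,4)$ in the past of $(B,6)$ in $X'$. So $B$ sees $e$. It also sees that the first message on each channel of bound 1 has lag 1. By (1), each copy has the same offset in $X''$ as its variable, and $\delta_B=\delta_d=\delta_{z_0}$.

Consider a tuple. There are two cases.

- The link $(w_3,3)\to(w_4,4)$ is not in $X'$. Then it is not in $X''$, so that message has lag at least 2 in $X''$. By (1), $\delta_{w_3}\ge\delta_{w_4}$.
- That link is in $X'$. Since $(w_2,1)\to(w_3,3)$ is in $X'$ too, $(w_2,1)$ is in the past of $(B,6)$. Hence $(w_1,0)\to(w_2,1)$ is not in $X''$. By (1), $\delta_{w_1}\ge\delta_{w_2}$.

In neither case does $\delta$ give the tuple the value $(0,1,0,1)$. Since $\delta$ is not a solution, $\delta_{z_1}\le\delta_{z_0}=\delta_B$. In $X''$, the message from $(z_1,0)$ reaches $A$ by real time $6+\delta_{z_1}$, which is no later than the step $(B,6)$. So $A$ knows of $e$ by then, and the formula holds.

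*Suppose $\pi$ is a solution.* Extend it to the copies. Call a channel from $w_a$ to $w_{a+1}$ *rising* if $\pi(w_a)=0$ and $\pi(w_{a+1})=1$.

Obtain $X'$ from $X$ by giving delay 1 to all messages on the rising channels that leave a $w_2$ or a $w_3$. This changes no fact sited in the past of $(C,7)$.

Define $X''$ as follows. The offsets are $\pi$ on variables and copies, and 0 on $A$, $B$ and $C$. The trigger occurs at $(z_1,0)$. Messages to $A$ and $C$ have maximal delay. Messages on rising channels have lag 1. All other messages have lag equal to their bound.

This is a legal scenario by (1). Rising channels have delay 2. Channels of bound 1 join equal offsets. Each remaining channel into a copy or $B$ has bound $b\ge2$ and sender's offset at least the receiver's, so its delay is $b$ or $b-1$.

The facts of $X'$ and $X''$ differ only at $A$, at $C$, and at the nodes $(w_2,c)$ with $c\ge1$ of tuples whose first channel is rising. Processes $A$ and $C$ have no outgoing channels. In such a tuple, the second channel is not rising because $\pi(w_2)=1$, and the third is not rising because $\pi$ is a solution. So in $X'$ the node $(w_2,1)$ first reaches $B$ at clock 7, whether through $w_3$ and $w_4$ or through its variable.

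By Lemma 1, $X'$ and $X''$ have the same view at $(B,6)$. In $X''$ that step occurs at real time 6, and $A$ receives nothing before real time 7. So $A$ does not know of $e$ at that point, and the formula fails. ∎

## 9 Conclusions

The Centipede Theorem is one case of a characterization that holds in every closed context. Each responder must hold evidence guaranteeing that the previous responder already holds its own. This evidence forms a single chain when bounds are fixed and public, and can branch exponentially when they are not.

This gives answers to three questions raised in [1]. Privately known bounds are captured by ferns. Clock drift is captured when the bounds are read on local clocks, and crashes are captured when any number of designated relays may fail. With real-time bounds and one tick of skew, or with at most one failure, no efficiently checkable pattern is both necessary and sufficient, unless NP = coNP.

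Theorem 4 classifies families of contexts generated by a Boolean relation. We have not classified individual contexts, and some that are not closed may still admit a simple pattern. It also remains open how close an efficient protocol can come to the optimal response time in the contexts of Theorems 5 and 6.
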